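# Universal two-dimensional momentum state lattices from first-order Bragg transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a scalable two-dimensional momentum state lattice (MSL), each laser tone drives an entire line of links. This has confined first-order designs to a few lattices, several of which cannot support a tunable uniform magnetic field. We show that the restriction can be removed by changing where the sites sit in momentum space. Every periodic, finite-range tight-binding model in two dimensions, in any uniform magnetic and electric field, can be built from first-order Bragg transitions. The beam geometry and the resonance spacing depend on neither the system size nor the fields. We also construct exact hard walls for a broad class of lattices and relate the available flux to the mechanical flexibility of the network of Bragg vectors. Three beams suffice for arbitrary flux on the kagome, honeycomb and dice lattices, and four suffice for the Haldane model. Finally, we prove that the error of the effective description grows only logarithmically with the number of tones.

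## I. Introduction

Synthetic dimensions turn the design of a lattice Hamiltonian into a problem of spectroscopy. In an MSL, the sites are plane-wave states of an atom and the links are two-photon Bragg transitions [1,2]. In one dimension, the Doppler shift gives every link its own frequency, and the separation between these frequencies stays fixed as the chain grows.

In two dimensions, one cannot keep both properties. Agrawal, Paladugu and Gadway [3] kept the frequency separation and allowed links to share tones. Their three-beam scheme produces the triangular lattice and several of its sublattices. Wang *et al.* [4] have since used a related geometry to realize the square Harper–Hofstadter model. Shared tones, however, restrict the lattices, fluxes and boundaries that these schemes can reach.

Here we treat the positions of the sites in momentum space as design variables. Our main result is that first-order MSLs are then universal for periodic two-dimensional models in uniform fields, with no spectral crowding. The construction folds pairs of neighboring rows onto a single line in momentum space, where the phases of a Landau gauge can be addressed. All results are analytic and concern noninteracting atoms.

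Section II reviews the driven system and earlier two-dimensional schemes. Section III gives the universal construction, followed by hard walls, a criterion for tunable flux, examples with few beams, and an error bound. Section IV discusses extensions and limits, and Sec. V concludes.

## II. MSLs at first order

### A. Bragg driving

We set $\hbar=M=1$, where $M$ is the atomic mass. Light of wave number $k$ then has recoil energy $E_R=k^2/2$. Once the excited state is eliminated, the atom is described by [1,3]

$$
H(t)=\frac{\hat{\mathbf p}^2}{2}+\sum_{a=1}^{r}\left[\chi_a(t)e^{i\mathbf q_a\cdot\hat{\mathbf x}}+\text{h.c.}\right],\qquad \chi_a(t)=\sum_j J_{aj}e^{-i\omega_{aj}t}. \tag{1}
$$

The $r$ Bragg vectors $\mathbf q_a$ are distinct up to sign. Any vector with $0<|\mathbf q|\le 2k$ can be supplied by two beams with wave vectors $\pm\mathbf q/2+(k^2-q^2/4)^{1/2}\,\mathbf n$, where $\mathbf n\perp\mathbf q$ is a unit vector. As in Ref. [3], each interfering pair has its own widely separated carrier frequency, and interference between different carrier bands is neglected. We take Eq. (1) as our starting point.

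The transition $\mathbf p\to\mathbf p+\mathbf q$ is resonant at

$$
\omega_{\mathbf q}(\mathbf p)=\mathbf q\cdot\mathbf p+q^2/2. \tag{2}
$$

The first-order effective Hamiltonian keeps, for each tone, only the transitions to which that tone is tuned. Transitions with the same $\mathbf q$ and the same $\mathbf q\cdot\mathbf p$ necessarily receive the same complex amplitude.

### B. Previous schemes in 2D

Two beam pairs at an incommensurate angle resolve every link [1], but their resonances crowd together as the lattice grows. Two orthogonal pairs avoid crowding but give separable dynamics.

Reference [3] uses three beams at $120^\circ$, for which the resonance spacing is $3E_R$. It obtains a tunable uniform flux on the square and Lieb lattices, and it identifies these restrictions at first order:

- The honeycomb lattice admits no flux.
- The kagome lattice admits only a staggered flux.
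- The dice lattice admits only the uniform values $0$ and $\pm2\pi/3$, and the triangular lattice is also restricted.
- Truncating the spectrum does not give a straight edge.

For the Haldane model and for general Hamiltonians, Ref. [3] turns to much slower four-photon processes. The experiment of Ref. [4] demonstrates uniform flux, an electric field and a flux domain wall on a $15\times15$ square lattice. Its authors also note the constraint imposed by shared tones.

## III. Universal MSLs in two dimensions

### A. Placements and resonance conditions

Consider a periodic target model with sublattices $\mu$. A *placement* assigns distinct momenta

$$
\mathbf p(\mu,\mathbf R)=\mathbf p_\mu+\mathbf R
$$

to its sites, where $\mathbf R$ runs over a two-dimensional Bravais lattice $\Lambda$. We put one site at zero momentum. The resulting drawing need not resemble the target lattice, and its links may cross or overlap.

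A link of type $e$ runs from $(\mu,\mathbf R)$ to $(\nu,\mathbf R+\mathbf d_e)$. Its Bragg vector is $\mathbf q_e=\mathbf p_\nu-\mathbf p_\mu+\mathbf d_e$. Two properties of a placement will matter.

- It has *spacing* $\Delta$ if all scalar products of site momenta are integer multiples of $\Delta$. Distinct resonances of any one Bragg vector then differ by at least $\Delta$, however large the system is.
- It is *resolving* if, for every Bragg vector $\mathbf q$ in use, sites on different sublattices never have the same value of $\mathbf q\cdot\mathbf p$.

*Addressing rule.* A resolving placement with spacing $\Delta$ realizes, at first order, every Hamiltonian

$$
H_{\rm eff}=\sum_{\mu,\mathbf R}(\varepsilon_\mu+\mathbf F\cdot\mathbf R)\,|\mu,\mathbf R\rangle\langle\mu,\mathbf R|+\sum_{e,\mathbf R}\Big[t_e(\mathbf R)\,|\nu,\mathbf R+\mathbf d_e\rangle\langle\mu,\mathbf R|+\text{h.c.}\Big] \tag{3}
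$$

in which $t_e(\mathbf R)$ depends on $\mathbf R$ only through $\mathbf q_e\cdot\mathbf R$. No site is resonantly coupled to a momentum state outside the lattice.

Here $\mathbf F$ represents a uniform electric field. The site-energy difference $\zeta_e$ across a link depends only on its type. We choose the overall energy scale of the target so that $|\zeta_e|\le\Delta/4$.

To prove the rule, orient the links so that $\mathbf q$ and $-\mathbf q$ do not both occur. For each type $e$ and each resonance $\omega$ that occurs among its links, apply one tone with amplitude $t_e(\mathbf R)$ and frequency $\omega-\zeta_e$. Two types with the same Bragg vector start on different sublattices, so they never compete for a resonance.

Now let $\mathbf p\to\mathbf p+\mathbf q_e$ be any transition addressed by this tone. If $\mathbf p$ is a site, the resolving property puts it on sublattice $\mu$. If $\mathbf p+\mathbf q_e$ is a site, the same property puts it on sublattice $\nu$. In either case the transition is a link of type $e$ with the intended amplitude. In the interaction picture of the kinetic energy, its matrix element is $t_e(\mathbf R)e^{i\zeta_et}$. This is Eq. (3) in the interaction picture of its diagonal part, which proves the rule.

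We also need a suitable gauge. Label the cells by integers $(m,n)$. In units of the cell vectors, let site $\mu$ of the target lie at $(m+X_\mu,n+Y_\mu)$. A uniform flux $\Phi$ per cell is described by the vector potential $\Phi X\,dY$. The link from $(m,n,\mu)$ to $(m+\delta,n+\delta',\nu)$ then has Peierls phase

$$
\Phi\left[m+\tfrac12(\delta+X_\mu+X_\nu)\right](\delta'+Y_\nu-Y_\mu).
$$

For any real numbers $\beta_\mu$, we may add the difference along the link of the gauge function $g(m,n,\mu)=\Phi m(\beta_\mu-Y_\mu)$. The phase becomes

$$
\theta_e=\Phi\,m\,(\delta'+\beta_\nu-\beta_\mu)+c_e, \tag{4}
$$

where $c_e$ is independent of $m$ and $n$.

### B. Any periodic model in any uniform field

Given a periodic model of finite range, enlarge its unit cell until hopping changes each cell coordinate by at most one. Let $s$ be the number of orbitals in this cell.

*Main result.* For each $s$ there is one set of fewer than $24s$ coplanar Bragg vectors, with resonance spacing

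$$
\Delta>\frac{E_R}{8s^2}, \tag{5}
$$

that realizes every such model at first order, up to an overall energy scale. The complex hopping amplitudes, orbital energies, uniform electric field and uniform magnetic flux are all arbitrary, and the flux may be irrational. They are set by the tones alone.

To construct the lattice, stack two cells vertically into a supercell, labeled $(m,n)$. Number its orbitals $\mu=0,\dots,2s-1$. Let $b_\mu=0$ in the lower row and $b_\mu=1$ in the upper row. By Bertrand's postulate there is a prime $D$ with $2s\le D<4s$. We place the sites at

$$
\mathbf p(m,n,\mu)=\kappa\left(Dm+\mu,\ \sqrt D\,n\right),\qquad \kappa=k/D. \tag{6}
$$

The two rows of a supercell are thus interleaved along one line in momentum space. Interleaving has been used before to make a single zigzag chain in a one-dimensional MSL [5], and long-range couplings have been used to wind higher-dimensional lattices onto one frequency axis [6]. Here it serves to carry the whole magnetic flux of an unbounded two-dimensional lattice.

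There are two kinds of links.

- *Horizontal links* have $\delta'=0$ and $\mathbf q=\kappa(D\delta+\nu-\mu,\,0)\ne0$.
- *Oblique links*, oriented upward, have $\delta'=1$ and $\mathbf q=\kappa(D\delta+\nu-\mu,\,\sqrt D)$. They run from an upper row to a lower row, so $b_\mu=1$, $b_\nu=0$ and $\nu\ne\mu$.

In both cases $|D\delta+\nu-\mu|\le2D-1$. Up to sign, there are therefore at most $(2D-1)+(4D-1)<24s$ Bragg vectors. Each satisfies

$$
q^2\le\kappa^2[(2D-1)^2+D]\le4k^2,
$$

so each is optically available. All scalar products of the momenta (6) are multiples of $\Delta=\kappa^2=2E_R/D^2$, which gives Eq. (5).

We next check that the placement is resolving. Consider a site $(m,n,\mu')$. For a horizontal vector, $\mathbf q\cdot\mathbf p$ determines $Dm+\mu'$, and hence both $m$ and $\mu'$. For an oblique vector,

$$
\mathbf q\cdot\mathbf p/\kappa^2\equiv(\nu-\mu)\,\mu' \pmod D. \tag{7}
$$

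Since $D$ is prime and $0<|\nu-\mu|<D$, this residue determines $\mu'$.

The addressing rule now allows any function of $m$ as the amplitude of a horizontal link type, and any constant as the amplitude of an oblique type. Choose $\beta_\mu=b_\mu$ in Eq. (4). On an oblique link, the coefficient of $\Phi m$ is $1+0-1=0$, so the phase is constant. On a horizontal link, the phase is $\Phi m(b_\nu-b_\mu)+c_e$, which depends only on $m$. Both are addressable for every real $\Phi$, and this proves the main result.

The number of Bragg vectors is optimal up to a constant factor. A site in this class of models can have $9s-1$ neighbors, and each Bragg vector supplies at most two of them.

### C. Hard-wall boundaries

Suppose, in addition, that no link joins diagonally adjacent cells. We show that the model can then be realized on a rectangle of $2L_1\times3L_2$ cells, for any $L_1$ and $L_2$, with exact open boundaries on all four sides. The uniform fields remain arbitrary, and the spacing satisfies $\Delta>E_R/(18s^2)$.

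The hypothesis covers all six lattices in Fig. 2 of Ref. [3]. Write $\mathbf a_1,\mathbf a_2$ for the cell vectors. The square, honeycomb and dice lattices have standard cells in which links change the cell index only by $0$, $\pm\mathbf a_1$ or $\pm\mathbf a_2$. The Lieb and decorated honeycomb lattices follow by subdividing links. For the kagome lattice, label the sites so that its triangles are $\{A_{\mathbf R},B_{\mathbf R+\mathbf a_1},C_{\mathbf R}\}$ and $\{A_{\mathbf R},B_{\mathbf R},C_{\mathbf R-\mathbf a_2}\}$.

Take a supercell two cells wide and three cells high, with rows $0,1,2$ and orbitals $\mu=0,\dots,6s-1$. Every link then joins two different sublattices. Let $o_\mu=1$ on the middle row and $o_\mu=0$ on the other two. With a prime $D$ satisfying $6s\le D<12s$, set

$$
\mathbf p(m,n,\mu)=\kappa\left(\sqrt D\,(m+o_\mu),\ \sqrt D\,n,\ \mu\right),\qquad\kappa=2k/D. \tag{8}
$$

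The third momentum component labels the sublattice. Equation (7) now holds for every link, so the placement is resolving. Its spacing is $\Delta=\kappa^2=8E_R/D^2>E_R/(18s^2)$.

Because there are no diagonal links, three cases exhaust the possibilities.

1. The link changes $n$. It then joins row 2 to row 0 at the same $m$. The in-plane part of $\mathbf q$ is $\pm\kappa\sqrt D\,\mathbf e_y$, so the resonance determines $n$.
2. The link changes $m$, or it joins the middle row to another row. It cannot do both. The in-plane part of $\mathbf q$ is $\pm\kappa\sqrt D\,\mathbf e_x$, so the resonance determines $m$.
3. For every other link, the in-plane part of $\mathbf q$ vanishes.

In all cases $q^2\le\kappa^2[D+(D-1)^2]\le4k^2$.

In Eq. (4), take $\beta_\mu=0$ on row 0 and $\beta_\mu=1$ on rows 1 and 2. Only links between rows 0 and 1 then have an $m$-dependent phase, and these belong to case 2. Every link that leaves the rectangle $0\le m<L_1$, $0\le n<L_2$ belongs to case 1 or case 2. We omit the tones of the links that cross the four boundary lines. This decouples the rectangle and leaves all its internal links unchanged, as claimed.

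Some hypothesis on the lattice is necessary. Consider any periodic placement of the triangular lattice with spacing $\Delta>0$, and try to cut it between two rows by omitting tones. Let $\mathbf a\in\Lambda$ be a nonzero period along the cut. For a cut link, $\mathbf q_e\cdot\Lambda\subset\Delta\mathbb Z$, so some nonzero $\mathbf a'\in\Lambda$ is perpendicular to $\mathbf q_e$. All translates of this link by multiples of $\mathbf a'$ are removed with it.

To leave the bulk intact, $\mathbf a'$ must be parallel to $\mathbf a$. Every cut link is therefore perpendicular to $\mathbf a$. But the cut links form a zigzag path from a site to its translate by $\mathbf a$, which gives the contradiction $\mathbf a\cdot\mathbf a=0$.

### D. Flux and mechanical flexibility

Particular models need far fewer beams than the general construction uses. To find such designs, we ask which planar placements of a connected lattice produce a net flux from phases that are linear in the resonance frequency,

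$$
\theta_e(\mathbf R)=\lambda_e\,\mathbf q_e\cdot\mathbf R+c_e. \tag{9}
$$

This is the form used for uniform fields in Refs. [3,4]. In this subsection, phases and fluxes are real numbers and are not reduced modulo $2\pi$.

Regard the placement as a framework of rigid bars $\mathbf q_e$, hinged at the sites. A *periodic infinitesimal flex* [7,8] is a velocity field $\mathbf v_\mu+W\mathbf R$, with $W$ a $2\times2$ matrix, that preserves all bar lengths to first order. It changes the oriented cell area $\mathcal A$ at the rate $\mathcal A\operatorname{tr}W$.

*Flux criterion.* Phases of the form (9) can reproduce a uniform flux $\Phi$ per cell, up to a gauge transformation, if and only if the framework has a flex with

$$
\Phi=\mathcal A\operatorname{tr}W. \tag{10}
$$

The slope $\lambda_e$ is then the angular velocity of bar $e$. In particular, one area-changing flex makes every value of $\Phi$ available.

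The proof uses one preliminary fact. A link function $\boldsymbol\xi_e\cdot\mathbf R+c_e$ is the difference of a gauge function $g$, for some choice of the constants, if and only if

$$
\boldsymbol\xi_e=S\mathbf d_e+\mathbf u_\nu-\mathbf u_\mu \tag{11}
$$

for a symmetric matrix $S$ and vectors $\mathbf u_\mu$. For sufficiency, take $g=\tfrac12\mathbf R\cdot S\mathbf R+\mathbf u_\mu\cdot\mathbf R$.

For necessity, let $\partial_{\mathbf a}g(\mu,\mathbf R)=g(\mu,\mathbf R+\mathbf a)-g(\mu,\mathbf R)$. The function $\partial_{\mathbf a}\partial_{\mathbf a'}g$ does not change along any link, so by connectedness it is constant. This constant is symmetric and additive in $\mathbf a$ and $\mathbf a'$, so it equals $\mathbf a\cdot S\mathbf a'$ with $S$ symmetric. Taking the difference of $\partial_{\mathbf a}g$ along a link gives

$$
\boldsymbol\xi_e\cdot\mathbf a=\mathbf a\cdot S\mathbf d_e+\partial_{\mathbf a}g(\nu,0)-\partial_{\mathbf a}g(\mu,0).
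$$

Applied to the two basis vectors of $\Lambda$, this is Eq. (11).

Now identify the Bravais lattice of the target with $\Lambda$ by a linear map, and put $B=\Phi/\mathcal A$. Let $Q$ denote rotation by $90^\circ$. If the target orbitals sit at $\mathbf x_\mu+\mathbf R$, the symmetric gauge gives the link phases

$$
\tfrac B2\,\mathbf R\times(\mathbf d_e+\mathbf x_\nu-\mathbf x_\mu)+\text{const}.
$$

The gauge function $\tfrac B2\mathbf R\times(\mathbf p_\mu-\mathbf x_\mu)$ turns these into $-\tfrac B2\mathbf R\cdot Q\mathbf q_e+\text{const}$. By Eq. (11), they are equivalent to phases of the form (9) exactly when

$$
\lambda_e\mathbf q_e+\tfrac B2Q\mathbf q_e=S\mathbf d_e+\mathbf u_\nu-\mathbf u_\mu .
$$

Multiplying by $Q$ gives

$$
\lambda_eQ\mathbf q_e=W\mathbf d_e+\mathbf v_\nu-\mathbf v_\mu,\qquad W=\tfrac B2I+QS,\qquad \mathbf v_\mu=\tfrac B2\mathbf p_\mu+Q\mathbf u_\mu. \tag{12}
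$$

This states that bar $e$ rotates at the rate $\lambda_e$ without stretching. As $S$ ranges over symmetric matrices, $QS$ ranges over all traceless matrices. The only constraint on $W$ is thus $\operatorname{tr}W=B$, which proves the criterion. The final rotation is the classical correspondence between parallel redrawings and infinitesimal motions; see Ref. [8].

The criterion explains the flux restrictions of the three-beam scheme. In the regular triangular, honeycomb, kagome and dice drawings, the bar vectors leaving each site sum to zero. Threefold symmetry also makes $\sum_e\mathbf q_e\mathbf q_e^{T}$ a positive multiple of the identity. With $\mathbf v'_\mu=\mathbf v_\mu-W\mathbf p_\mu$, the flex condition reads

$$
\mathbf q_e\cdot(W\mathbf q_e+\mathbf v'_\nu-\mathbf v'_\mu)=0.
$$

Summing over $e$ cancels the $\mathbf v'$ terms and leaves $\operatorname{tr}W=0$. This obstruction depends on the drawing, and we now remove it for each of these lattices.

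### E. Example lattices with few beams

Table I lists the examples. Each is verified below from the addressing rule.

| Model | At first order in Ref. [3] | At first order here | Beams | $\Delta/E_R$ |
|---|---|---|---|---|
| Kagome | staggered flux only | three independent plaquette fluxes | 3, unchanged | 3 |
| Honeycomb | no flux | any flux | 3 | 36/25 |
| Dice | $0,\ \pm2\pi/3$ | any flux | 3 | 36/25 |
| Triangular | restricted flux | any flux | 4 pairs | 2 |
| Haldane | not available | all parameters | 4 | 16/25 |

*Table I. Designs with few beams. Each spacing is independent of system size.*

For a planar target, adding a constant phase to one link type transfers flux between the two plaquette types that border it. Once the net flux per cell is tunable, it can therefore be divided among the plaquette types in any way.

The three-beam examples use the Bragg vectors $\mathbf q_a=\mathbf k_a-\mathbf k_{a+1}$, with indices taken modulo 3. These sum to zero. We give the momentum $\sum_an_a\mathbf q_a$ the color $c=\sum_an_a \bmod 3$ and use the colors as sublattices. Suppose that

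$$
\mathbf q_a\cdot\mathbf q_b/\Delta\equiv-1\pmod3\quad\text{for all }a,b. \tag{13}
$$

Then $\mathbf q_a\cdot\mathbf p/\Delta\equiv-c \pmod 3$, so the placement is resolving.

*Kagome lattice.* Keep the $120^\circ$ beams of Ref. [3]. With $\Delta=3k^2/2$, the scalar products in Eq. (13) equal $2$ or $-1$, so the condition holds.

Assign a link $\mathbf q_a$ that starts on color $c$ to the family $j=c-a \bmod 3$. Each family consists of disjoint triangles that cover all the sites. The triangle of family $j$ through a site $\mathbf p$ is centered at $\mathbf p+(\mathbf q_a-\mathbf q_{a-1})/3$, where $a=c-j$.

We drive families 0 and 1 only. The centers of the two triangles that meet at a site of color $c$ differ by $\mathbf q_{c-1}$. The triangles therefore share corners in a honeycomb pattern, which is the kagome graph. This placement is the collapsed form of the twisted kagome framework [9].

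Give each family-1 tone the phase $\phi\,\omega/\Delta$, where $\omega$ is its resonance, and give each family-0 tone zero phase. Since $\omega$ is a difference of kinetic energies, no flux passes through a triangle.

A kagome hexagon appears in momentum space as a triangle with sides $2\mathbf q_a$. Its family-1 links run from the midpoints $\mathbf M_i$ of these sides to the corners $\mathbf P_i$. Each side satisfies $P_i^2+P_{i+1}^2-2M_i^2=2q_a^2=6k^2$. The hexagon flux is thus

$$
\frac{\phi}{\Delta}\sum_{i=1}^3\frac{P_i^2-M_i^2}{2}=\frac{\phi}{\Delta}\,\frac{9k^2}{2}=3\phi .
$$

All three plaquette fluxes can now be set independently, with no change to the beams or to the spacing.

*Honeycomb and dice lattices.* Move two of the beams by about $23^\circ$, so that

$$
\mathbf k_{1,2}=k\left(\pm\tfrac35,-\tfrac45\right),\qquad \mathbf k_3=k(0,1).
$$

Then

$$
(\mathbf q_a\cdot\mathbf q_b)=\Delta\begin{pmatrix}2&-1&-1\\-1&5&-4\\-1&-4&5\end{pmatrix},\qquad\Delta=\frac{18k^2}{25},
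$$

and Eq. (13) holds. The links from color 0 to color 1 form a honeycomb lattice. Adding the links from color 2 to color 0 divides each hexagon into three rhombi and gives the dice lattice.

Give every $\mathbf q_2$ tone the phase $\phi\,\omega/\Delta$, and give all other tones zero phase. The sides of each plaquette come in parallel pairs, so its flux does not depend on position. The hexagon with steps $\mathbf q_1,-\mathbf q_3,\mathbf q_2,-\mathbf q_1,\mathbf q_3,-\mathbf q_2$ encloses the flux

$$
\frac{\phi}{\Delta}\,\mathbf q_2\cdot(\mathbf q_1-\mathbf q_3)=3\phi .
$$

The net flux per cell is therefore tunable on both lattices.

*Triangular lattice.* Use Eq. (6) with $D=2$ and the usual rectangular cell containing two rows. The Bragg vectors are $\kappa(2,0)$ within a row, $\kappa(1,0)$ between interleaved rows, and $\kappa(\pm1,\sqrt2)$ between supercells. The argument of Sec. III B applies unchanged. The longest vector has length $2\kappa$, so we may take $\kappa=k$, which gives $\Delta=2E_R$.

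*Haldane model* [10]. Take four beams,

$$
\mathbf k_4=k\,\mathbf e_z,\qquad \mathbf k_i=\frac k5\left(\sqrt{24}\cos\varphi_i,\ \sqrt{24}\sin\varphi_i,\ 1\right),
$$

with $(\varphi_1,\varphi_2,\varphi_3)=(\arccos\tfrac13,\,0,\,\pi)$. The vectors $\mathbf b_i=\mathbf k_4-\mathbf k_i$ have the nonsingular Gram matrix

$$
(\mathbf b_i\cdot\mathbf b_j)=\Delta\begin{pmatrix}5&3&1\\3&5&-1\\1&-1&5\end{pmatrix},\qquad\Delta=\frac{8k^2}{25}.
$$

Place the two sublattices at the momenta $\sum_in_i\mathbf b_i$ with $\sum_in_i=0$ and $\sum_in_i=1$. Nearest neighbors are joined by the $\mathbf b_i$, and next-nearest neighbors by the $\mathbf b_i-\mathbf b_j$. These are the six pairwise differences of the four beams.

Every row of the matrix has odd entries. The differences of rows are $2(1,-1,1)$, $4(1,1,-1)$ and $2(1,3,-3)$, and each is a multiple of a vector with odd entries. For all six Bragg vectors, $\mathbf q\cdot\mathbf p$ therefore determines the parity of $\sum_in_i$. The placement is resolving, so the opposite hopping phases of the two sublattices and their energy offset can all be set at first order.

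### F. Accuracy of the effective Hamiltonian

A fixed spacing does not by itself ensure accuracy, because the number of off-resonant tones grows with the system. A loss of fidelity with size has been found numerically for perturbative drives in one dimension [11]. General rotating-wave bounds [12] involve the norm of the drive, which can grow as a power of the number of tones. We show that the cost is only logarithmic.

Let each of the $r$ combs contain at most $N$ tones, chosen by the addressing rule, with amplitudes of modulus at most $J$. Define

$$
\tau=\frac{4(5+\ln N)}{\Delta},\qquad \eta=4rJ\tau .
$$

Let $U(t)$ be the exact propagator of Eq. (1) in the interaction picture of the kinetic energy, and let $U_0(t)$ be that of its resonant part. Both act on all momentum states in the integer span of the site momenta, so leakage from the lattice is included.

*Error bound.* If $\eta\le1/2$, then for all $t\ge0$,

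$$
\|U(t)-U_0(t)\|\le2\eta\,(1+6rJt). \tag{14}
$$

To prove this, write the interaction-picture Hamiltonian as

$$
V(t)=\sum_{\mathbf q=\pm\mathbf q_a}\sum_{\mathbf p}f_{\mathbf q,\mathbf p}(t)\,|\mathbf p+\mathbf q\rangle\langle\mathbf p|,\qquad f_{\mathbf q,\mathbf p}(t)=\sum_jJ_je^{iw_jt}.
$$

For each transition, $w_j=n_j\Delta+\zeta_j$, where the $n_j$ are distinct integers and $|\zeta_j|\le\Delta/4$. The resonant part $V_0$ consists of the terms with $n_j=0$.

*Frequency sums.* For real $\xi$, let $n_*$ be an integer nearest to $-\xi/\Delta$. Then $|\xi+w_j|\ge(|n_j-n_*|-\tfrac34)\Delta$, and so

$$
\sum_{n_j\ne n_*}\frac{2}{|\xi+w_j|}\le\frac4\Delta\sum_{l=1}^{N}\frac1{l-3/4}\le\tau. \tag{15}
$$

*Nested integrals.* Say that a function on $[0,\tau]$ has weight at most $\rho$ if it equals $\int e^{i\xi t}\,d\sigma(\xi)$ for a complex measure $\sigma$ of total variation at most $\rho$. Its modulus is then at most $\rho$.

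The function $G_w(t)=\int_0^te^{iwt'}dt'$ has weight at most $2/|w|$, by direct integration. It also has weight at most $\tau$. Indeed, $G_w(t)=t\int_0^1e^{iwut}du$, and the cosine series

$$
t=\frac\tau2-\frac{4\tau}{\pi^2}\sum_{l=1,3,\dots}\frac{\cos(l\pi t/\tau)}{l^2}
$$

has coefficients whose moduli sum to $\tau$.

Use the second estimate for the term with $n_j=n_*$, if there is one, and Eq. (15) for the rest. It follows that $\sum_jJ_jG_{\xi+w_j}$ has weight at most $2J\tau$ for every $\xi$. Multiplying a function by any $f_{\mathbf q,\mathbf p}$ and integrating thus increases its weight by a factor of at most $2J\tau$. A shift of the time origin changes only the phases of the $J_j$.

On any interval of length at most $\tau$, the $\ell$th Dyson term of $U$ is a sum over $(2r)^\ell$ sequences of Bragg vectors. Each sequence gives a momentum shift times a diagonal operator. The diagonal entries are nested integrals of modulus at most $(2J\tau)^\ell$. The $\ell$th term therefore has norm at most $\eta^\ell$.

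*Comparison on one interval.* Let $K(t)$ be the Hermitian antiderivative of $V-V_0$ obtained by dividing each term by $iw_j$. Equation (15) with $\xi=0$ gives $\|K\|\le\eta/4$. Also $\tau\|V_0\|\le\eta/2$. For $0\le t_1-t_0\le\tau$, the two unitaries

$$
U(t_1,t_0)\qquad\text{and}\qquad e^{-iK(t_1)}\,U_0(t_1,t_0)\,e^{iK(t_0)}
$$

both equal $1-i\int_{t_0}^{t_1}V\,dt$ to first order in the drive. Their remainders are bounded by $\eta^2/(1-\eta)\le2\eta^2$ and by $e^\eta-1-\eta\le\eta^2$, respectively. They differ by at most $3\eta^2$.

*Joining the intervals.* Divide $[0,t]$ into at most $1+t/\tau$ such intervals. The intermediate factors $e^{\pm iK}$ cancel, and removing the two outer factors costs at most $\eta/2$. The total error is at most $3\eta^2(1+t/\tau)+\eta/2$. Since $\eta\le1/2$ and $\eta/\tau=4rJ$, this proves Eq. (14).

Covering all links in the region $|m|,|n|\le L$ takes $N=O(L)$ tones per comb. Dropping the other tones changes nothing inside a hard-wall rectangle contained in this region. Without walls, consider a state that starts in the central supercell. Its hopping expansions in the truncated and infinite models agree through order $L$, so the two evolutions differ by at most $2\sum_{\ell>L}(2rJt)^\ell/\ell!$.

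For a given accuracy and a given number $Jt$ of tunneling times, a hopping rate $J\propto\Delta/\ln L$ therefore suffices.

The logarithm in Eq. (14) cannot be removed for general combs. Take $J_j=J\operatorname{sgn}n_j$ and $\zeta_j=0$ for $0<|n_j|\le N/2$. The transition has no resonant tone, yet its first-order amplitude at $t=\pi/\Delta$ has modulus

$$
\frac{4J}{\Delta}\sum_{\substack{1\le n\le N/2\\ n\ \text{odd}}}\frac1n\sim\frac{2J}{\Delta}\ln N .
$$

## IV. Further extensions and limits

*Spin and non-Abelian fields.* The orbital index in Sec. III B may include a spin or layer label. Periodic models with spin–orbit coupling or matrix-valued hopping are thus covered by the main result, using only one internal atomic state.

*Disorder.* Any pattern may be written into a supercell, but independent control of all links is not scalable at first order. Sites within $L$ hops of zero momentum have $|\mathbf p|\le2kL$, and hence $|\mathbf q\cdot\mathbf p|\le8E_RL$. Each Bragg vector then offers at most $16E_RL/\Delta+1$ resolved resonances. With $r$ and $\Delta$ fixed, only $O(L)$ amplitudes are available for a number of links of order $L^2$. Some structural assumption on the target, such as periodicity, is unavoidable.

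*Practical costs.* The guaranteed spacing of the general constructions falls as $s^{-2}$, and they use up to two beams per Bragg vector. The designs of Table I are the natural candidates for experiment. The constants in Eq. (14) are conservative, so the bound establishes the scaling with size rather than an operating point. Trapping, interactions, finite momentum width and spontaneous emission lie outside Eq. (1) and are not treated here.

## V. Conclusion

First-order Bragg transitions can realize every periodic, finite-range tight-binding model in two dimensions, in arbitrary uniform fields, with a resonance spacing that does not shrink as the system grows. Models without diagonal links also admit exact rectangular boundaries. The flux restrictions of earlier schemes come from placements that cannot change their area by flexing. Choosing a different placement lifts them, and for the kagome lattice this requires only a new set of tones on the beams of Ref. [3].
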